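\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\tC}{\tilde C}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1}.}

\title{Continuous particles in the Canonical Ensemble:\\
convergence radii from convex sets of fugacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density expansion of the Helmholtz free energy of $N$ continuous particles with free
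boundary conditions. We prove that it converges for $|\rho|\le R$, for every $N$, whenever the grand
canonical density has modulus at least $R$ on the boundary of a convex set of complex fugacities in
which it is analytic and vanishes only at the origin. For a non-negative pair potential with
temperedness constant $C$ we deduce that the convergence radius is at least $1/(eC)$ in every bounded
region, and that the constant $1/e$ is optimal. In the limit of large cubes, and for the virial series,
the radius is at least $1/(2C)$. The constants known so far were $0.1448$ and $0.1794$ for the
canonical expansion and $0.238$ for the virial series. For general stable and tempered potentials we
improve the canonical bound of Morais and Procacci and the general virial bounds of Groeneveld and of
Procacci.
\end{abstract}

\section{Introduction}

The low density phase of a classical gas is described by two power series, the Mayer series in the
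fugacity and the virial series in the density. Their convergence was established in the sixties.
Groeneveld, Penrose and Ruelle treated the Mayer series (see \cite{Pe,Ru}). For a non-negative pair
potential $V$ they found the radius $1/(eC)$, where $C=\int|e^{-\beta V}-1|$. Lebowitz and Penrose
\cite{LP} then estimated the density from below on circles in the fugacity plane. This gave a bound for
the radius of the virial series, equal to $0.1448/C$ when $V\ge0$.

Groeneveld \cite{Gr} raised this constant to $0.23196$; a modern proof is due to Jansen \cite{Ja}. He
also stated the value $0.27846$, apparently without ever publishing a proof (see \cite{Ja}). The best
proved constant that we know of for all non-negative potentials is $0.237961$ \cite{Gr,RT,FN}.
Fern\'andez and Nguyen \cite{FN} obtained larger values for particular potentials, such as $0.3002$ for
hard disks. For potentials with an attractive part, the tree graph inequality of Procacci and Yuhjtman
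\cite{PY} led to much better virial bounds at low temperature \cite{Pr17,Pr20}.

The corresponding theory in the Canonical Ensemble is more recent. Pulvirenti and Tsagkarogiannis
\cite{PT} wrote the $N$-particle partition function as that of a polymer gas. Morais and Procacci
\cite{MP} treated free boundary conditions and showed that the resulting density series converges in the
disk of Lebowitz and Penrose. In a recent preprint Scola \cite{Sc} modifies the polymer activities and
gives the constant $0.1794$ for $V\ge0$. The canonical bounds have thus remained below the grand
canonical ones.

Another line of research looks for zero-free sets of fugacities which are not disks. For repulsive gases
Michelen and Perkins \cite{MiP} found an integral recursion for the density, and proved that the pressure
is analytic at real densities up to $e/((1+e)C)$. For the hard-core lattice gas, Bencs, Buys and Peters
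\cite{BBP} and Bencs, Csikv\'ari, Srivastava and Vondr\'ak \cite{BCSV} obtained complex zero-free regions
from convex sets which are invariant under the analogous recursion. These works do not address the
convergence of series in the density.

In this paper we connect the two subjects. The link is an inequality, valid for each finite $N$, which
locates the zeros of the canonical partition function in terms of the grand canonical density on a convex
contour (Proposition \ref{prop}). No polymer convergence criterion is needed. For $V\ge0$ two
non-circular contours give the radius $1/(eC)$ in every region, which is optimal, and the radius
$1/(2C)$ in the thermodynamic limit. For stable potentials we use circles, and we combine Groeneveld's
idea of estimating the reciprocal of the density with the inequality of \cite{PY}.

\section{Notations and results}

We write $[n]=\{1,\dots,n\}$, and $[z^n]G$ or $G_n$ for the $n$-th coefficient of a power series $G$.
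A \emph{region} is a bounded measurable set $\La\subset\R^d$ of volume $|\La|>0$, and
$\La_L=[-L/2,L/2]^d$. The dependence on the inverse temperature $\beta>0$ is usually omitted.

\subsection{The particle system: notations}

The pair potential $V:\R^d\to\R\cup\{+\infty\}$ is measurable, even and not almost everywhere zero. Put
\[
U(x_1,\dots,x_n)=\sum_{i<j}V(x_i-x_j),\qquad v=\beta V,\qquad f=e^{-v}-1,\qquad g=1-e^{-|v|}.
\]
Two hypotheses are in force throughout.
\begin{itemize}
\item[A.] Stability: $U(x_1,\dots,x_n)\ge-Bn$ for some $B\ge0$ and all configurations.
\item[B.] Temperedness: $C=\int_{\R^d}|f(x)|\,dx<\infty$.
\end{itemize}
Let $\tC=\int_{\R^d} g(x)\,dx$, so that $\tC\le C$. Let $\bar B_m$ be the least non-negative number such
that $U(x_1,\dots,x_n)\ge-(n-1)\bar B_m$ for all configurations with $n\le m$. Then
$\bar B=\sup_m\bar B_m\le2B$ is the Basuev stability constant \cite{Pr17}. We set
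\[
\kappa_m=e^{\beta\bar B_m},\qquad \kappa=e^{\beta\bar B}.
\]

The canonical and grand canonical partition functions are
\[
Z_{\La,N}=\frac1{N!}\int_{\La^N}e^{-\beta U(x_1,\dots,x_N)}\,dx_1\cdots dx_N,\qquad
\Xi_\La(z)=\sum_{N\ge0}Z_{\La,N}\,z^N .
\]
The Mayer series and the grand canonical density are
\[
p_\La(z)=\frac{\log\Xi_\La(z)}{|\La|}=z+\sum_{n\ge2}b_n(\La)z^n,\qquad \varrho_\La(z)=z\,p_\La'(z).
\]
Since $\Xi_\La$ is entire, $\varrho_\La$ is meromorphic in the plane. Its inverse near the origin,
\begin{equation}\label{inverse}
z_\La(\rho)=\rho\exp\Big(-\sum_{k\ge1}\beta_k(\La)\rho^k\Big),
\end{equation}
defines the virial coefficients $\beta_k(\La)$. Each of them is a universal polynomial in
$b_2(\La),\dots,b_{k+1}(\La)$ without constant term. As $L\to\infty$, $b_n(\La_L)$ and $\beta_k(\La_L)$
tend to Mayer's connected and irreducible cluster integrals $b_n$ and $\beta_k$. The virial series of
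the pressure is $\rho-\sum_{k\ge1}\frac k{k+1}\beta_k\rho^{k+1}$.

\subsection{Results: convergence radii in the Canonical Ensemble}

For fixed $\La$ and $N\ge1$ define
\begin{equation}\label{Zt}
\tilde Z_{\La,N}(\rho)=N!\Big(\frac\rho N\Big)^N[z^N]\,e^{(N/\rho)p_\La(z)}
=\sum_{\pi}\prod_{S\in\pi}|S|!\,b_{|S|}(\La)\Big(\frac\rho N\Big)^{|S|-1},
\end{equation}
where $\pi$ runs over the partitions of $[N]$. This is the polymer partition function of \cite{PT,MP},
with the density regarded as a complex variable exactly as in \cite{MP}. It is a real polynomial of
degree less than $N$, with constant term $1$. At $\rho=N/|\La|$ it equals $N!\,|\La|^{-N}Z_{\La,N}$. The
series studied in \cite{MP} is
\begin{equation}\label{Q}
Q_{\La,N}(\rho)=\frac\rho N\log\tilde Z_{\La,N}(\rho)
=\sum_{k\ge1}\frac{\mathfrak C_k(\La,N)}{k+1}\,\rho^{k+1}.
\end{equation}
At $\rho=N/|\La|$ the quantity $-Q_{\La,N}/\beta$ is the free energy per unit volume in excess of that of
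the ideal gas. We use one fact from \cite{MP} (Theorem 1, part i, and Section 3.2 there):
\begin{itemize}
\item[(MP)] $\mathfrak C_k(\La,N)$ is a polynomial in $b_2(\La),\dots,b_{k+1}(\La)$. Its coefficients
depend only on $k$ and $N$, and tend as $N\to\infty$ to those of the polynomial giving $\beta_k(\La)$.
\end{itemize}
Let $R(\La)$ be the infimum over $N$ of the convergence radius of \eqref{Q}, and let
\[
R_\infty=\liminf_{L\to\infty}R(\La_L).
\]

To state the bounds for stable potentials we introduce the following functions of $w\in(0,1)$, with the
convention $0^0=1$:
\begin{gather}
r=\frac{we^{-w}}{\kappa\tC},\qquad
\mu_1=\sum_{n\ge0}\frac{n^n}{(n+1)!}\big(\kappa_{n+2}\tC r\big)^{n+1},\qquad
\mu_2=\frac{e^{-w}}{\kappa}\big(e^{wC/\tC}-1\big),\label{mus}\\
\mu=\min\{\mu_1,\mu_2\},\qquad \delta=\mu\sqrt{1+\mu^2+e^{2w}\mu^2}-\mu^2 .\label{delta}
\end{gather}

\begin{theorem}\label{thm}
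Let $V$ be stable and tempered.
\begin{itemize}
\item[i)] For every region $\La$ and all $N,k\ge1$,
\[
|\mathfrak C_k(\La,N)|\le\frac{k+1}k\,R(\La)^{-k},\qquad
|\beta_k(\La)|\le\frac{k+1}k\,R(\La)^{-k},\qquad
|\beta_k|\le\frac{k+1}k\,R_\infty^{-k}.
\]
In particular the virial series converges for $|\rho|<R_\infty$. If $0<\rho<R_\infty$ and
$N,L\to\infty$ with $N/L^d=\rho$, then $Q_{\La_L,N}(\rho)\to\sum_{k\ge1}\beta_k\rho^{k+1}/(k+1)$.

\item[ii)] For every region $\La$,
\[
R(\La)\ge\rho_1:=\sup_{0<w<1}r(1-\delta)\ge\frac{0.2}{e^{\beta\bar B}\tC},
\qquad\text{and}\qquad
R_\infty\ge\rho_2:=\sup_{0<w<1}\frac r{1+\mu}\ge\frac{0.2319}{e^{\beta\bar B}\tC}.
\]

\item[iii)] If $V\ge0$, then $R(\La)\ge\dfrac1{eC}$ for every region $\La$.

\item[iv)] If $V\ge0$, then $R_\infty\ge\dfrac1{2C}$.

\item[v)] The constant in iii) is optimal. If $V\ge0$ is bounded and has finite range, then
\[
\lim_{\beta\to0}\ C\,\inf_\La R(\La)=\frac1e ,
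\]
the infimum being over all regions.
\end{itemize}
\end{theorem}

\rem{1} The radius in Theorem 1 of \cite{MP}, which is also that of \cite{LP}, is
\[
\rho^*_\beta=\frac{\mathcal F(u)}{uC},\qquad
\mathcal F(u)=\max_{0<t<1}te^{-t}\Big(1-\frac{e^t-1}u\Big),\qquad u=e^{2\beta B}.
\]
We have $\rho_1>\rho^*_\beta$ for every potential and every temperature. Indeed, let $t$ be the maximizer
and choose $w$ so that $r=te^{-t}/(uC)$. Since $\kappa\tC\le uC$, we have $w\le t$, and hence
$wC/\tC=\kappa Cre^w\le\kappa t/u$. By \eqref{dM} below and the convexity of the exponential,
$\delta<e^w\mu_2\le(e^{\kappa t/u}-1)/\kappa\le(e^t-1)/u$.

\rem{2} For $V\ge0$, parts i) and iv) give $|\beta_k|\le(1+1/k)(2C)^k$. The constant $1/2$ is more than
twice $0.237961$ and exceeds the value $0.27846$ announced by Groeneveld. Both $1/e$ and $1/2$ also improve,
for every potential, the explicit criterion of \cite{FN} (see also \cite{Ja}). That criterion gives the
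radius $\sup_{t>0}t/(2\Psi(t)-1)$, where
\[
\Psi(t)\ge1+Ct+\tfrac12(C^2-T)t^2,\qquad T=\iint|f(x)f(y)f(x-y)|\,dx\,dy .
\]
Ordering the three points $0,x,y$ by their first coordinate gives $T\le6\cdot\frac12(C/2)^2$. Thus
$2\Psi(t)-1\ge1+2Ct+C^2t^2/4\ge3Ct$, and that radius is at most $1/(3C)$. For hard spheres we obtain
convergence up to packing fraction $2^{-d-1}$. For $d=2$ this is $0.125$, against $0.0751$ in \cite{FN}.

\rem{3} For stable potentials, Groeneveld's virial radius \cite{Gr,Ja} is
$\sup_{\xi>0}\xi/(e^{2\beta B}e^{C\xi}+e^{C\xi}-1)$, and the supremum is attained at some $\xi<1/C$. With
$w=\tC\xi$ we have $r/(1+\mu_2)=\xi/(\kappa e^{\tC\xi}+e^{C\xi}-1)$. Hence $\rho_2$ is strictly larger
as soon as $V<0$ on a set of positive measure.

The virial radii of \cite{Pr17} and of Theorem 1 in \cite{Pr20} have the form
\[
\sup_w\ r\Big(1-\sum_{n\ge0}\frac{(n+2)^n}{(n+1)!}\big(\kappa'_{n+2}\tC r\big)^{n+1}\Big)
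\]
with constants $\kappa_m'\ge\kappa_m$. A termwise comparison with $\mu_1$ shows that $\rho_2$ is always
strictly larger.

The radius in \cite{Sc} is $Ke^{-\beta B}\mathcal F(Ke^{-\beta B})/\tC$, where $K=1.1462$ is the value
given there for all temperatures. Since $\mathcal F(u)\le u/(1+\sqrt{1+u})^2$, it is at most
$0.22\,e^{-3\beta B/2}/\tC$. This is less than $\rho_2$ whenever $\bar B\le3B/2$, which is the case for
radial potentials in $d\ge2$ \cite{Pr17}.

For the special class of Basuev potentials, Theorem 2 in \cite{Pr20} gives a further virial bound. It
may exceed $\rho_2$, and we do not claim to improve it. Nor do we claim that the constants in ii) and iv)
are optimal.

\rem{4} It has been conjectured that the virial series of a repulsive gas converges in a larger domain
than the Mayer series (see \cite{Ja}). For the potentials of part v), $C$ times the Mayer radius tends
to $1/e$ as $\beta\to0$. This follows from \eqref{trees} below and from Penrose's upper bound
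$[n/((n-1)|b_n|)]^{1/(n-1)}$ for that radius \cite{Pe}. By part iv), the virial radius of such a
potential is therefore strictly larger than its Mayer radius at high temperature.

\section{Proof of Theorem 1}

We first reduce the theorem to lower bounds for $|\varrho_\La|$ on convex contours. We then derive an
identity for the density and estimate it, by tree graphs for stable potentials and by invariant convex
sets for non-negative ones.

\subsection{Zeros of the partition function: part {\it i} and a convergence criterion}

Write $\tilde Z_{\La,N}(\rho)=\prod_j(1-\rho/\eta_j)$, with fewer than $N$ factors. The convergence radius
of \eqref{Q} is $\min_j|\eta_j|$, and
\[
\mathfrak C_k(\La,N)=-\frac{k+1}{kN}\sum_j\eta_j^{-k}.
\]
This is the first bound of part i). The other two follow from (MP), letting $N\to\infty$ and then
$L\to\infty$. On $[0,R(\La))$ the polynomial $\tilde Z_{\La,N}$ is positive, so there \eqref{Q} holds
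with the real logarithm. The last assertion of part i) now follows from (MP) and dominated convergence.
\fin

The hypothesis of the next proposition is the one used for the virial series in \cite{LP}, with a convex
contour in place of a circle. The point is that it controls every finite $N$ without any loss.

\begin{proposition}\label{prop}
Let $\Omega\subset\mathbb C$ be a bounded convex open set containing $0$. Suppose that
$\varrho_\La(z)/z$ has neither zeros nor poles in $\overline\Omega$, and that $|\varrho_\La|\ge R>0$ on
$\partial\Omega$. Then $\tilde Z_{\La,N}(\rho)\ne0$ for all $N$ and all $|\rho|\le R$. In particular
$R(\La)\ge R$.
\end{proposition}

\pf We need two classical facts. The first is the truncation inequality used in the coefficient estimates
of Rogosinski and Clunie. If $h$ is holomorphic in the unit disk with $|h|\le1$, and $G$ is any power
series, then
\begin{equation}\label{trunc}
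\sum_{k=0}^n|(hG)_k|^2\le\sum_{k=0}^n|G_k|^2 .
\end{equation}
To see this, apply Parseval's identity to $h(\zeta)\sum_{k\le n}G_k\zeta^k$. The second is the theorem of
Marx and Strohh\"acker \cite{Ma,St}: a conformal map $\psi$ of the unit disk onto a convex domain, with
$\psi(0)=0$, satisfies $\re(\zeta\psi'(\zeta)/\psi(\zeta))>1/2$.

Let $\psi$ be such a map onto $\Omega$, drop the index $\La$, and put
\[
\omega(\zeta)=1-\frac{\psi(\zeta)}{\zeta\psi'(\zeta)},\qquad h(\zeta)=\frac{R\,\zeta}{\varrho(\psi(\zeta))}.
\]
Both functions are holomorphic in the unit disk. We have $|\omega|<1$ and $\omega(0)=0$, so
$|\omega(\zeta)/\zeta|\le1$ by the Schwarz lemma. By the maximum principle, $|h|\le1$.

Suppose that $\tilde Z_{\La,N}(\rho)=0$. Then $\rho\ne0$, and $t=N/\rho$ satisfies $[z^N]e^{tp(z)}=0$.
Near $\zeta=0$ define
\[
H=e^{tp(\psi)}\Big(\frac\zeta\psi\Big)^N,\qquad G=\frac{\zeta\psi'}\psi\,H,\qquad Y=\omega G=G-H .
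\]
Then $G_0\neq0$. The change of variables $z=\psi(\zeta)$ in Cauchy's formula gives
$G_N=[z^N]e^{tp(z)}=0$. Differentiating $H$ we find $\zeta H'=t\varrho(\psi)G+NH-NG$. Therefore the series
\[
S:=t\varrho(\psi)G=\zeta(G-Y)'+NY
\]
has coefficients $S_k=kG_k+(N-k)Y_k$. In particular $S_0=S_N=0$.

Since $RtG=h\cdot(S/\zeta)$, inequality \eqref{trunc} and the Cauchy--Schwarz inequality give
\[
R^2|t|^2\sum_{k=0}^{N-1}|G_k|^2\le\sum_{k=1}^{N-1}|S_k|^2
\le N\sum_{k=1}^{N-1}\Big(k|G_k|^2+(N-k)|Y_k|^2\Big).
\]
Applying \eqref{trunc} to $Y/\zeta=(\omega/\zeta)G$, we also get
\[
\sum_{k=1}^{N-1}(N-k)|Y_k|^2=\sum_{n=1}^{N-1}\sum_{k=1}^n|Y_k|^2
\le\sum_{n=1}^{N-1}\sum_{k=0}^{n-1}|G_k|^2=\sum_{k=0}^{N-1}(N-1-k)|G_k|^2 .
\]
Together these yield $R^2|t|^2\le N(N-1)$, and so $|\rho|=N/|t|>R$. \fin

\subsection{An identity for the density}

For a bounded measurable $\alpha\ge0$ of bounded support let
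\[
\Xi[\alpha]=\sum_{n\ge0}\frac{z^n}{n!}\int\prod_{i=1}^n\alpha(x_i)\,e^{-\beta U(x_1,\dots,x_n)}\,dx_1\cdots dx_n .
\]
Put $v_x=v(\cdot-x)$ and
\[
A_\La(x)=\frac{\Xi[\one_\La e^{-v_x}]}{\Xi[\one_\La]},\qquad\text{so that}\qquad
\bar A_\La:=\frac1{|\La|}\int_\La A_\La(x)\,dx=\frac{\varrho_\La(z)}z .
\]
As in \cite{MiP}, we switch on the field $v_x$ one point at a time. We choose an order in which its
repulsive part comes first. Let $\vartheta(y)=-|y|$ if $V(y)\ge0$ and $\vartheta(y)=1+|y|$ if $V(y)<0$,
and define
\[
v_{x,y}(x')=v(x'-x)\,\one\{\vartheta(x'-x)<\vartheta(y-x)\},\qquad
\Gamma_\La(x,y)=\frac{\Xi[\one_\La e^{-v_y-v_{x,y}}]}{\Xi[\one_\La e^{-v_y}]},
\]
with $\infty\cdot0=0$. By construction,
\begin{equation}\label{order}
v_{x,y}\ge0\quad\text{if }V(y-x)\ge0,\qquad\qquad v_{x,y}\ge v_x\quad\text{if }V(y-x)<0 .
\end{equation}
For an integrable $q\ge0$ let $q^<(y)=\int q(y')\one\{\vartheta(y')<\vartheta(y)\}\,dy'$. The level sets
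of $\vartheta$ have measure zero. Hence, for every continuous $\Phi$,
\begin{equation}\label{unif}
\int q(y)\,\Phi(q^<(y))\,dy=\int_0^{\|q\|_1}\Phi(t)\,dt .
\end{equation}
For the same reason the telescoping identity
\[
\prod_{i=1}^ne^{-v_x(x_i)}-1=\sum_{i=1}^nf(x_i-x)\prod_{j\ne i}e^{-v_{x,x_i}(x_j)}
\]
holds for almost all $(x_1,\dots,x_n)$. We insert it in the series for
$\Xi[\one_\La e^{-v_x}]-\Xi[\one_\La]$ and divide by $\Xi[\one_\La]$. For small $z$ this gives
\begin{equation}\label{id}
A_\La(x)-1=z\int_\La f(y-x)\,\Gamma_\La(x,y)\,A_\La(y)\,dy .
\end{equation}
In a large cube $A_\La$ is nearly constant, and \eqref{id} can be solved for $1/A_\La$. Dividing by the
density in this way is the idea behind Groeneveld's bound \cite{Gr,Ja}. Put
\[
F_L(z)=-\int_{\R^d}f(y)\,\Gamma_{\La_L}(0,y)\,dy .
\]

\begin{lemma}\label{cubes}
Let $D\ni0$ be a connected open set in which $A_{\La_L}(x)$ and $f(y)\Gamma_{\La_L}(0,y)$ are
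holomorphic in $z$. Suppose that, uniformly in $L$ and $z\in D$, the first is bounded by a constant and
the second by an integrable function of $y$. Let $\Omega\ni0$ be bounded, convex and open, with
$\overline\Omega\subset D$. If
\[
|z^{-1}+F_L(z)|\le1/R\qquad\text{for all $L$ and all $z\in\partial\Omega$},
\]
then $R_\infty\ge R$.
\end{lemma}

\pf The coefficient $[z^n]A_\La(x)$ is $1/n!$ times the integral over $\La^n$ of the Ursell function of
$(x,x_1,\dots,x_n)$. This function is integrable, since $f$ is bounded and integrable. Thus
$[z^n]A_{\La_L}(x)$, for each $x$, and $[z^n]\bar A_{\La_L}$ tend to $(n+1)b_{n+1}$. By Vitali's theorem,
$A_{\La_L}(x)$ and $\bar A_{\La_L}$ converge locally uniformly in $D$ to one and the same function $A(z)$.

Identity \eqref{id} extends to $D$ by analytic continuation. At $x=0$, dominated convergence gives
$A-1=-zAF_L+o(1)$, that is, $A\,(1+zF_L)\to1$. So $A$ has no zeros in $D$, and $|zA(z)|\ge R$ on
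$\partial\Omega$. For any $R'<R$, Proposition \ref{prop} therefore applies to $\La_L$ with $R'$ in place
of $R$, as soon as $L$ is large enough. \fin

\subsection{Tree graph bounds: proof of Theorem 1, part {\it ii}}

Attach numbers $v_e\in\R\cup\{+\infty\}$ to the edges of the complete graph on $\{0,1,\dots,n\}$. Put
$f_e=e^{-v_e}-1$ and $g_e=1-e^{-|v_e|}$. Let $\phi=\sum_{G}\prod_{e\in G}f_e$, the sum being over the
connected graphs on $\{0,\dots,n\}$. For a family $\pi$ of disjoint sets of vertices let
$W_\pi=\sum_{S\in\pi}\sum_{e\subset S}v_e$. Below, $\tau$ runs over the trees on $\{0,\dots,n\}$. The first
of the following inequalities, and the method of proof, are those of Procacci and Yuhjtman \cite{PY}.

\begin{lemma}\label{tgi}
With $\pi$ running over the partitions of $\{0,\dots,n\}$ and $\pi'$ over those of $[n]$,
\begin{align}
|\phi|&\le\max_\pi e^{-W_\pi}\ \sum_\tau\prod_{e\in\tau}g_e,\label{tg1}\\
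|\phi|&\le\max_{\pi'}e^{-W_{\pi'}}\ \sum_\tau\prod_{e\in\tau,\,0\in e}|f_e|\prod_{e\in\tau,\,0\notin e}g_e .\label{tg2}
\end{align}
\end{lemma}

\pf Fix a total order of the edges. Let $M(\tau)$ be the set of edges $e\notin\tau$ which come after all
edges of the path in $\tau$ joining the endpoints of $e$. The connected graphs with minimal spanning tree
$\tau$ are exactly the graphs $\tau\cup E$ with $E\subset M(\tau)$. Hence
\[
\phi=\sum_\tau\prod_{e\in\tau}f_e\prod_{e\in M(\tau)}e^{-v_e}.
\]
Note that $|f_e|=g_e$ if $v_e\ge0$, and $|f_e|=g_ee^{-v_e}$ if $v_e<0$.

For \eqref{tg1}, take an order in which $v_e$ is non-decreasing. Let $\tau^-$ be the set of negative edges
of $\tau$, and let $\pi$ be the partition into the components of $\tau^-$. It suffices to show that
$\sum_{e\in\tau^-\cup M(\tau)}v_e\ge W_\pi$. An edge of $M(\tau)$ joining two blocks comes after a
non-negative edge, so it is non-negative. An edge inside a block which is not in $\tau^-\cup M(\tau)$ comes
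before an edge of $\tau^-$, so it is negative. The inequality follows.

For \eqref{tg2}, put the edges containing $0$ first and order the others as before. Then no edge of
$M(\tau)$ contains $0$. Let now $\tau^-$ be the set of negative edges of $\tau$ not containing $0$. Let
$\pi'$ be the partition of $[n]$ induced by the components of $\tau^-\cup\{e\in\tau:0\in e\}$. The two
observations above remain true for the edges inside $[n]$, and they give
$\sum_{e\in\tau^-\cup M(\tau)}v_e\ge W_{\pi'}$. \fin

We also use three standard formulas. If $d_0(\tau)$ is the degree of the vertex $0$, then for $s>0$
\begin{equation}\label{cayley}
\begin{gathered}
\sum_\tau s^{d_0(\tau)}=s(s+n)^{n-1},\qquad \int_0^1s(s+n)^{n-1}ds=\frac{n^n}{n+1},\\
\sum_{n\ge0}\frac{s(s+n)^{n-1}}{n!}(we^{-w})^n=e^{sw}\qquad(0<w<1).
\end{gathered}
\end{equation}
Since $\kappa_m\le\kappa$, they imply $\mu\le\mu_1\le we^{-w}\int_0^1e^{sw}ds=1-e^{-w}$. The number
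$\delta$ is the positive root of $\delta^2+2\mu^2\delta=\mu^2(1+e^{2w}\mu^2)$. It increases with $\mu$,
and
\begin{equation}\label{dM}
\delta<\mu(1+e^w\mu)\le e^w\mu .
\end{equation}

Fix $w\in(0,1)$ and let $|z|\le r$. The Mayer expansion gives
\[
[z^n]A_\La(x)=\frac1{n!}\int_{\La^n}\phi\ dx_1\cdots dx_n,\qquad
[z^n]\Gamma_\La(x,y)=\frac1{n!}\int_{\La^n}\phi\,\prod_{i=1}^ne^{-v(x_i-y)}\,dx_1\cdots dx_n .
\]
Here $v_{ij}=v(x_i-x_j)$ for $i,j\in[n]$, while $v_{0i}=v_x(x_i)$ in the first formula and
$v_{0i}=v_{x,y}(x_i)$ in the second.

In the first formula $W_\pi\ge-\beta\bar Bn$. We apply \eqref{tg1}, integrate each tree starting from its
leaves, and use \eqref{cayley}. This gives
\begin{equation}\label{Abound}
|A_\La(x)|\le e^w .
\end{equation}

In the second formula we claim that, for every partition $\pi$ of $\{0,\dots,n\}$,
\begin{equation}\label{stab}
|f(y-x)|\,e^{-W_\pi}\prod_{i=1}^ne^{-v(x_i-y)}\le g(y-x)\,\kappa_{n+2}^{\,n+1}.
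\end{equation}
Put $x_0=x$, and let $U(x_S,y)$ be the energy of the points $x_i$, $i\in S$, together with $y$. By
definition $U(x_S,y)\ge-|S|\bar B_{n+2}$. If $V(y-x)<0$, then $|f(y-x)|=g(y-x)e^{-v(y-x)}$, and
$v_{0i}\ge v(x_i-x)$ by \eqref{order}. The left side of \eqref{stab} is then at most
$g(y-x)\prod_{S\in\pi}e^{-\beta U(x_S,y)}$. If $V(y-x)\ge0$, then $|f(y-x)|=g(y-x)$ and $v_{0i}\ge0$, and
the same holds with $S\setminus\{0\}$ in place of $S$. In both cases \eqref{stab} follows.

Each tree edge at $0$ now integrates to at most $g^<(y-x)$. From \eqref{tg1}, \eqref{stab} and
\eqref{cayley} we get $r|f(y-x)\Gamma_\La(x,y)|\le h_1(y-x)$, where
\[
h_1(y)=\frac{g(y)}{\tC}\sum_{n\ge0}\frac{s(s+n)^{n-1}}{n!}\big(\kappa_{n+2}\tC r\big)^{n+1},
\qquad s=\frac{g^<(y)}{\tC}.
\]
Alternatively we can use \eqref{tg2}, together with
$e^{-W_{\pi'}}\prod_ie^{-v(x_i-y)}=\prod_{S\in\pi'}e^{-\beta U(x_S,y)}\le\kappa^n$. This gives
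$r|f(y-x)\Gamma_\La(x,y)|\le h_2(y-x)$, where
\[
h_2(y)=r\,|f(y)|\exp\big(w\,|f|^<(y)/\tC\big).
\]
By \eqref{unif} and \eqref{cayley}, $\int h_1=\mu_1$ and $\int h_2=\mu_2$. So there is a function $h$,
independent of $\La$, with
\begin{equation}\label{hbound}
r\,|f(y-x)\Gamma_\La(x,y)|\le h(y-x),\qquad\int h=\mu .
\end{equation}
All these series converge absolutely for $|z|\le r$, and \eqref{id} holds in this disk.

Consider first an arbitrary region. By \eqref{id}, \eqref{Abound} and \eqref{hbound} we have
$|A_\La(x)-1|\le e^w\mu$. Put $\varepsilon=1-\re\bar A_\La$. Averaging \eqref{id} over $x\in\La$ gives
$|\varepsilon|\le\mu|\La|^{-1}\int_\La|A_\La|$. Hence
\[
\varepsilon^2\le\frac{\mu^2}{|\La|}\int_\La|A_\La|^2
=\mu^2\Big(\frac1{|\La|}\int_\La|A_\La-1|^2+1-2\varepsilon\Big)
\le\mu^2\big(e^{2w}\mu^2+1-2\varepsilon\big),
\]
so that $\varepsilon\le\delta$. Thus $\re(\varrho_\La(z)/z)\ge1-\delta$ for $|z|\le r$. If $\delta<1$,
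Proposition \ref{prop} applied to this disk gives $R(\La)\ge r(1-\delta)$. For $w=1/2$ we have
$\mu\le1-e^{-1/2}$, whence $\delta<0.3392$, while $\kappa\tC r>0.3032$. So $\kappa\tC\rho_1>0.2$.

For cubes, \eqref{hbound} gives $|z^{-1}+F_L(z)|\le(1+\mu)/r$ on $|z|=r$. We apply Lemma \ref{cubes},
taking for $D$ the disk which corresponds to a larger value of $w$, and get $R_\infty\ge r/(1+\mu)$.
Finally, $\mu\le1-e^{-w}$ gives $\kappa\tC\rho_2\ge w/(2e^w-1)$, which exceeds $0.2319$ at $w=0.768$. \fin

\subsection{Invariant sectors: proof of Theorem 1, part {\it iii}}

From now on $V\ge0$, and we use the variable
\[
\lambda=-Cz .
\]
We call a set $K\subset\mathbb C$ \emph{$\lambda$-invariant} if it is compact and convex, contains $0$,
and satisfies $\lambda e^K\subset K$. Such a set is also $\theta\lambda$-invariant for $0\le\theta\le1$,
and its complex conjugate is $\bar\lambda$-invariant. We may therefore restrict to
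$\varphi=\arg\lambda\in[0,\pi]$. The next lemma combines the recursion of \cite{MiP} with the invariant
convex sets of \cite{BBP,BCSV}. We give a proof which does not require strict invariance.

\begin{lemma}\label{inv}
Let $K$ be $\lambda$-invariant, and let $0\le\alpha'\le\alpha\le1$ be measurable with bounded support.
Then
\[
\Xi[\alpha]\ne0\qquad\text{and}\qquad
\frac{\Xi[\alpha']}{\Xi[\alpha]}\in\exp\Big(\frac{\|\alpha-\alpha'\|_1}{C}\,K\Big).
\]
\end{lemma}

\pf Let $\mathcal A_M$ be the set of such functions $\alpha$ with $\|\alpha\|_1\le M$. On $\mathcal A_M$
we have $|\Xi|\le e^{|z|M}$. With $\alpha_t=\alpha-t(\alpha-\alpha')$, termwise differentiation gives
\begin{equation}\label{deriv}
\frac d{dt}\,\Xi[\alpha_t]=-z\int(\alpha-\alpha')(y)\,\Xi[\alpha_te^{-v_y}]\,dy .
\end{equation}

Suppose first that $|\Xi|$ is bounded away from zero on $\mathcal A_M$. Then
$q(\alpha,y)=\lambda\,\Xi[\alpha e^{-v_y}]/\Xi[\alpha]$ is bounded on $\mathcal A_M\times\R^d$. By
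\eqref{deriv},
\begin{equation}\label{uint}
\frac{\Xi[\alpha']}{\Xi[\alpha]}=e^u,\qquad
u=\frac1C\int_0^1dt\int(\alpha-\alpha')(y)\,q(\alpha_t,y)\,dy .
\end{equation}
For $m\le M$ let $\Delta(m)$ be the supremum of $\dist(q(\alpha,y),K)$ over $\mathcal A_m\times\R^d$. This
function is bounded and non-decreasing.

Take $\alpha\in\mathcal A_m$ and $\alpha'=\alpha e^{-v_x}$. Then
$\ell=\|\alpha-\alpha'\|_1\le\min\{C,m\}$ and $\alpha_t\in\mathcal A_{m-t\ell}$. The function
$\dist(\cdot,K)$ is convex and vanishes at $0$, so
\[
\dist(u,K)\le\frac\ell C\int_0^1\Delta(m-t\ell)\,dt\le\frac1C\int_0^m\Delta(m')\,dm' .
\]
Now $q(\alpha,x)=\lambda e^u$. The map $u\mapsto\lambda e^u$ sends $K$ into $K$ and is Lipschitz on
bounded sets. Hence $\Delta(m)\le c\int_0^m\Delta$ on $[0,M]$ for some constant $c$, and $\Delta=0$ by
Gronwall's lemma. Thus $q$ takes its values in $K$, and \eqref{uint} gives the conclusion of the lemma for
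all $\alpha\in\mathcal A_M$. In particular, taking $\alpha'=0$, we have $|\Xi|\ge e^{-kM/C}$ on
$\mathcal A_M$, where $k=\max_{u\in K}|u|$.

It remains to remove the supposition. It holds for $M=0$. Fix $M_0$, and assume that it holds for some
$M\le M_0$. For $0<\eta\le1$, any $\alpha\in\mathcal A_{M+\eta}$ has a multiple $\alpha'\le\alpha$ in
$\mathcal A_M$ with $\|\alpha-\alpha'\|_1\le\eta$. By \eqref{deriv},
\[
|\Xi[\alpha]|\ge e^{-kM_0/C}-\eta|z|e^{|z|(M_0+1)} .
\]
This is positive for some $\eta$ which does not depend on $M$. So we reach $M_0$ in finitely many steps.
\fin

If $K$ is $\lambda$-invariant, Lemma \ref{inv} gives, for every region $\La$,
\begin{equation}\label{AG}
A_\La(x)\in e^K,\qquad \Gamma_\La(0,y)\in e^{s(y)K},\qquad s(y)=|f|^<(y)/C .
\end{equation}
We also need the elementary inequality
\begin{equation}\label{elem}
\re e^u\ge1/e\qquad\text{for }|u|\le1 .
\end{equation}
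Indeed, integrating $\tan t\le\tan(\arcsin t)=t/\sqrt{1-t^2}$ gives $\log\cos y\ge\sqrt{1-y^2}-1$ for
$|y|\le1$. For $u=x+iy$ in the unit disk we have $x\ge-\sqrt{1-y^2}$, so $x+\log\cos y\ge-1$.

Consider now the set
\[
\Omega_1=\{|\lambda|<1\}\cap\{|\lambda|<e^{-\cos\arg\lambda}\}\ni0 .
\]
It is convex. Indeed, a smooth closed polar curve $1/|\lambda|=P(\varphi)$ bounds a convex set when
$P+P''\ge0$, and for $P=e^{\cos\varphi}$ we have $P+P''=(1-\cos\varphi+\sin^2\varphi)P$. Let
$\lambda\in\partial\Omega_1$ have argument $\varphi$.

If $\pi/2\le\varphi\le\pi$, then $|\lambda|=1$, and we take
\begin{equation}\label{Kleft}
K=\{|u|\le1,\ \varphi\le\arg u\le\pi\},\qquad c=0 .
\end{equation}
(Sectors always include the origin.) For $u\in K$ we have $\re u\le0$ and
$0\le\im u\le\sin\varphi\le\pi-\varphi$. So $K$ is $\lambda$-invariant.

If $0\le\varphi<\pi/2$, then $|\lambda|=e^{-\cos\varphi}$, and we take
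\[
K=\{|u|\le1,\ \varphi\le\arg u\le\varphi+1\},\qquad c=e^{i\varphi}.
\]
For $u\in K$ we have $\re u\le\cos\varphi$ and $0\le\im u\le1$. So $K$ is again $\lambda$-invariant.

In both cases $|\lambda|=e^{-\re c}$, and $K$ lies in the closed disk of radius $1$ centered at $c$. In
the second case this is because the opening angle $1$ is less than $\pi/3$. By \eqref{AG} and
\eqref{elem}, $\re(e^{-c}A_\La(x))\ge1/e$ for all $x$, at every point of the segment $[0,\lambda]$.
Averaging over $x$ gives $|\bar A_\La|\ge e^{\re c-1}$ on this segment. Hence $\varrho_\La/z$ has neither
zeros nor poles for $\lambda\in\overline\Omega_1$, and on $\partial\Omega_1$
\[
C|\varrho_\La|=|\lambda|\,|\bar A_\La|\ge1/e .
\]
Proposition \ref{prop} with $\Omega=-C^{-1}\Omega_1$ concludes the proof. \fin

\subsection{A contour for large cubes: proof of Theorem 1, part {\it iv}}

Let $a=(\sqrt3-1)/2=0.366025\ldots$, so that $a<1/e$ and $2a(1+a)=1$. Consider the convex set
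\[
\Omega_2=\{|\lambda|<1,\ |\lambda+1|<\sqrt2,\ \re\lambda<a\}.
\]
In the closed upper half plane its boundary consists of three pieces:
\begin{itemize}
\item[(a)] $|\lambda|=1$, with $\pi/2\le\varphi\le\pi$;
\item[(b)] $|\lambda|^2=1-2\re\lambda$, with $0<\re\lambda\le a$, that is, $\pi/4\le\varphi<\pi/2$;
\item[(c)] $\re\lambda=a$, with $0\le\varphi\le\pi/4$.
\end{itemize}
For each such $\lambda$ we shall find a $\lambda$-invariant set $K$ inside the closed unit disk, and prove
that
\begin{equation}\label{goal}
|F-1/\lambda|\le2,\qquad\text{where }F=C^{-1}F_L(-\theta\lambda/C),
\end{equation}
for all $L$ and all $\theta\in[0,1]$.

This is enough. By \eqref{AG}, $|A_\La|$ and $|\Gamma_\La|$ are then at most $e$ in $D=-C^{-1}\Omega_2$.
Since $|\lambda|\ge a$ on $\partial\Omega_2$, on the boundary of $\theta D$ we have
$|z^{-1}+F_L(z)|\le C\,[2+(\theta^{-1}-1)/a]$. Lemma \ref{cubes} with $\Omega=\theta D$ and
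$\theta\uparrow1$ gives part iv).

By \eqref{AG}, $F$ is the mean, for the probability measure $|f(y)|dy/C$, of a quantity of the form $e^u$
with $u\in sK\subset K$. By \eqref{unif}, $s=s(y)$ is uniformly distributed on $[0,1]$. We use nothing
else about $F$.

\medskip\noindent{\it Piece} (a). Take $K$ as in \eqref{Kleft}. Then $|F|\le1$ and $|1/\lambda|=1$, so
\eqref{goal} holds.

\medskip
For the other two pieces we use truncated sectors
\[
K=\{|u|\le m,\ \varphi\le\arg u\le\gamma,\ \re u\le X\},\qquad X\ge0,\quad\gamma\le\pi .
\]
Put $\sigma=\max\{1-\tan^2\varphi,0\}$. Such a set is $\lambda$-invariant provided that
\begin{equation}\label{cond}
|\lambda|e^X\le m,\qquad \varphi+m\sin\big(\min\{\gamma,\pi/2\}\big)\le\gamma,\qquad
e^{\sigma X}\re\lambda\le X .
\end{equation}
Indeed, let $u=x+iy\in K$. The first two conditions control the modulus $|\lambda|e^x$ and the argument
$\varphi+y$ of $\lambda e^u$. If $\varphi+y\ge\pi/2$, then $\re(\lambda e^u)\le0$. Otherwise the concavity
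of $\log\cos$ gives $\cos(\varphi+y)\le e^{-y\tan\varphi}\cos\varphi$. Since $y\ge\max\{0,x\tan\varphi\}$,
we get $\re(\lambda e^u)\le e^{x-y\tan\varphi}\re\lambda\le e^{\sigma X}\re\lambda\le X$.

\medskip\noindent{\it Piece} (b). Here $\sigma=0$. Take $X=\re\lambda$, $m=1$ and $\gamma=\pi$. Then
\eqref{cond} holds, because $|\lambda|e^X=\sqrt{1-2X}\,e^X\le1$. For $u\in sK$ we have
$|e^u-1|\le s\int_0^1e^{tsa}dt=(e^{sa}-1)/a$. Therefore
\[
|F-1|\le\frac{e^a-1-a}{a^2}<0.57 .
\]
Moreover $|1-1/\lambda|^2=(|\lambda|^2-2\re\lambda+1)/|\lambda|^2=2$. As $\sqrt2+0.57<2$, \eqref{goal}
follows.

\medskip\noindent{\it Piece} (c). Here $\sigma=1-\tan^2\varphi\in[0,1]$ and $|\lambda|=a\sqrt{2-\sigma}$.
Take
\[
X=X(\sigma)=\sum_{n\ge1}\frac{n^{n-1}}{n!}\,a^n\sigma^{n-1},
\]
the smallest positive solution of $X=ae^{\sigma X}$. The function
$m_0(\sigma)=a\sqrt{2-\sigma}\,e^{X(\sigma)}=|\lambda|e^X$ is log-convex on $[0,1]$, because
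\[
X''\ge3a^3+16a^4\sigma+\tfrac{125}2a^5\sigma^2\ge\frac{1+\sigma+2\sigma^2}8\ge\frac1{2(2-\sigma)^2}.
\]
The last step uses $(1+\sigma+2\sigma^2)(2-\sigma)^2=4+\sigma^2(1-\sigma)(5-2\sigma)$. So on any interval
$m_0$ is bounded by its values at the endpoints. Every $X_1>0$ with $ae^{\sigma X_1}\le X_1$ is an upper
bound for $X(\sigma)$. This gives the following values, rounded up.
\[
\begin{array}{c|c|c|c|c}
\tan\varphi&\sigma&X_1&ae^{\sigma X_1}&a\sqrt{2-\sigma}\,e^{X_1}\\ \hline
0&1&0.92&0.9185&0.9185\\
0.2&0.96&0.76&0.7593&0.7982\\
0.4&0.84&0.63&0.6214&0.7403\\
1&0&a&a&0.7465
\end{array}
\]
Using $\varphi\le\min\{\tan\varphi,\pi/4\}$, we see that \eqref{cond} holds for the following choices of
$m$ and $\gamma$. The last column is an upper bound $I$ for $(e^{m^2/2}-1)/m$.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\tan\varphi&m&\gamma&I\\ \hline
1&[0,\,0.2]&0.92&\pi/3&0.573\\
2&[0.2,\,0.4]&0.8&1.15&0.472\\
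3&[0.4,\,1]&0.75&\pi/2&0.434
\end{array}
\]

For $u=x+iy\in K\setminus\{0\}$ we have $0\le y\le|u|e^{-x^2/(2|u|^2)}$. Hence
$0\le\im e^u\le ye^x\le|u|e^{|u|^2/2}$, and
\[
0\le\im F\le\int_0^1sm\,e^{s^2m^2/2}\,ds\le I .
\]
Next, $\re F\le\int_0^1e^sds<\sqrt3=1+2a$. In cases 1 and 2 we have $m\le2\cos\gamma$. Then $K$ lies in
the disk $|u-1|\le1$, and \eqref{elem} gives $\re F\ge1$. In case 3 we have $\re u\ge0$ on $K$, so
$\re F\ge\int_0^1\cos(sm)\,ds>0.9088$. Thus $E=F-(1+a)$ satisfies
\[
0\le\im E\le I,\qquad|\re E|\le a\ \text{ in cases 1 and 2},\qquad|\re E|\le0.458\ \text{ in case 3}.
\]

On piece (c) we have $1/\lambda=(1+a)(1+e^{-2i\varphi})$, so that $F-1/\lambda=E-(1+a)e^{-2i\varphi}$. In
case 2, $|E|^2\le a^2+0.472^2<0.36$. In case 3, $|E|^2\le0.458^2+0.434^2<0.399$. Both numbers are less than
$(1-a)^2=0.4019\ldots$, and \eqref{goal} follows from the triangle inequality. In case 1 we have
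$\sin2\varphi\le0.4$, and expanding the square gives
\[
|F-1/\lambda|^2\le a^2+I^2+(1+a)^2+2(1+a)(a+0.4\,I)=3+I^2+0.8\,(1+a)I<3.96 .
\]
This proves \eqref{goal} in all cases. \fin

\subsection{Dilution by an ideal gas: proof of Theorem 1, part {\it v}}

By part iii) only the upper bound is needed. Fix $\beta$ and a number $R$ with $0<R<\inf_\La R(\La)$. We
claim that $\Xi_{\La_L}$ has no zeros in $|z|<R$, for any $L$.

Suppose that $z_0$ is such a zero. Let $\La^{(j)}$ be the union of $\La_L$ and $j^2$ translates of a cube
$\Delta_j$ of volume $1/j$, all at mutual distances larger than the range of $V$. The partition function
factorizes. Therefore $\varrho_{\La^{(j)}}$ has a pole at $z_0$, and for $n\ge2$
\[
b_n(\La^{(j)})=\frac{L^d\,b_n(\La_L)+j\,b_n(\Delta_j)}{L^d+j}\longrightarrow0\qquad(j\to\infty),
\]
because $b_n(\Delta_j)=O(j^{1-n})$. Hence $\beta_k(\La^{(j)})\to0$ for each $k$, while
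$|\beta_k(\La^{(j)})|\le2R^{-k}$ by part i).

It follows that the functions $z_{\La^{(j)}}(\rho)$ of \eqref{inverse} are holomorphic in $|\rho|<R$ and
converge there, locally uniformly, to $\rho$. By Hurwitz's theorem they take the value $z_0$ when $j$ is
large. But the identity $\varrho_{\La^{(j)}}(z_{\La^{(j)}}(\rho))=\rho$ holds near $0$, and so it holds
between meromorphic functions in the whole disk. Its left side would have a pole, which is impossible.
This proves the claim.

Thus $p_{\La_L}$ is holomorphic in $|z|<R$. Since $|\Xi_\La(z)|\le e^{|z||\La|}$, we have
$\re p_{\La_L}\le R$ there. Carath\'eodory's coefficient inequality gives $|b_n(\La_L)|R^n\le2R$. Letting
$L\to\infty$ and $R\uparrow\inf_\La R(\La)$, we obtain
\[
\inf_\La R(\La)\le\big(2/|b_n|\big)^{1/(n-1)}\qquad(n\ge2).
\]

Now $n!\,b_n$ is a sum over the connected graphs on $[n]$. Each of the $n^{n-2}$ trees contributes
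$(-C)^{n-1}$. Any other graph contributes at most $\beta\,(\sup V)\,C^{n-1}$ in absolute value. Hence
\begin{equation}\label{trees}
\lim_{\beta\to0}\frac{|b_n|}{C^{n-1}}=\frac{n^{n-2}}{n!}.
\end{equation}
So $\limsup_{\beta\to0}C\inf_\La R(\La)\le(2\,n!/n^{n-2})^{1/(n-1)}$ for every $n\ge2$. By Stirling's
formula the right side tends to $1/e$ as $n\to\infty$. \fin

\end{document}
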